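\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\alg}{\mathcal A}
\newcommand{\mech}{\mathcal M_1}
\newcommand{\E}{\mathbf E}
\newcommand{\bd}{\mathbf d}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{A Sharp Threshold for the Price of Anarchy of Greedy Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-price auction that allocates by a greedy $c$-approximation is known to have Bayesian price of anarchy at most $c/(1-e^{-c})$ when types are independent. We show that this bound is optimal for every $c\ge c^*$, where $c^*=1.3499\ldots$ solves $c(1-e^{-c})=1$. For every $c<c^*$ we strictly improve it for single-parameter rules and for non-adaptive greedy rules; for matroids it drops from $e/(e-1)$ to $1.46$. We also show that independence can be removed at an exponentially small cost for non-adaptive rules, and cannot be removed for adaptive ones.
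\end{abstract}

\section{Introduction}

One of the simplest ways to run a combinatorial auction is to pass the bids to a greedy algorithm and charge each winner what he bid. Bidders in such an auction shade their bids, so the algorithm's approximation guarantee does not directly apply to their true values. The price of anarchy measures how much of the guarantee survives at equilibrium.

Lucier and Borodin \cite{LB} showed that nearly all of it does. For a greedy $c$-approximation, and more generally for any monotone strongly loser-independent $c$-approximation, the Bayesian price of anarchy with independent types is at most $c/(1-e^{-c})$. This form of the bound was also obtained by Syrgkanis and Tardos \cite{ST}. The excess over $c$ is about $ce^{-c}$, whereas the lower bound in \cite{LB}, stated for $c\ge2$, has excess $c^2e^{-4c}$. There is reason to suspect the upper bound: for a single item it gives $e/(e-1)$, and the true value is much smaller \cite{HTW,JL}. This leads to two questions. When is $c/(1-e^{-c})$ the right answer? And how much of it depends on independence?

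\subsection{Our Results}

Let $c^*=1.3499\ldots$ be the positive solution of $c(1-e^{-c})=1$.

\medskip\noindent
\textbf{Theorem (informal):} For every $c\ge c^*$, the worst-case Bayesian price of anarchy of first-price auctions with greedy $c$-approximate allocation rules is exactly $c/(1-e^{-c})$.
\medskip

The lower bound needs only mixed Nash equilibria, complete information and single-parameter bidders. Its allocation rule is adaptive. For the non-adaptive rule that simply ranks bids by value, we give a nearly matching lower bound of $c+(c-1)/(e^c-2)$ for integers $c\geq2$. The number $c^*$ is not an artifact of our construction.

\medskip\noindent
\textbf{Theorem (informal):} For every $1\le c<c^*$, the worst-case Bayesian price of anarchy is strictly below $c/(1-e^{-c})$, both for single-parameter rules and for non-adaptive greedy rules with arbitrary valuations. For matroids it is below $1.46$.
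\medskip

Thus, for single-parameter rules, the known bound is tight if and only if $c\ge c^*$. The reason is short. The usual proof charges the critical values of the \emph{optimal} allocation to revenue. With independent types, the critical values of a second, independent draw of the \emph{equilibrium} allocation can be charged as well. In a tight example these add up to $1+ce^{-c}$ times the revenue, which is possible only if $1+ce^{-c}\le c$. We do not determine the exact price of anarchy below $c^*$, and our improvement there does not cover all adaptive multi-parameter rules.

For correlated types, Lucier and Borodin proved a bound of $4c$ for non-adaptive rules. They asked whether it can be improved, and whether it extends to adaptive or general strongly loser-independent rules. The answers are yes and no.

\medskip\noindent
\textbf{Theorem (informal):} With arbitrarily correlated types, every non-adaptive greedy $c$-approximation has Bayesian price of anarchy at most $c+O(c^2\log c\cdot e^{-c})$. For adaptive greedy $3$-approximations the price of anarchy is unbounded.

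\subsection{Related Work}

The Bayesian price of anarchy of auctions was introduced by Christodoulou, Kov\'acs and Schapira \cite{CKS}. Smoothness proofs for greedy auctions with independent types appear in \cite{Syr12,ST}. Hartline, Hoy and Taggart \cite{HHT} treat single-parameter greedy auctions and obtain $ce/(e-1)$, even with correlation. To our knowledge, $e/(e-1)$ was the best bound for matroids with independent types.

Better bounds are known in special cases. For one item, Hoy, Taggart and Wang \cite{HTW} showed that a $0.743$ fraction of the optimal welfare is guaranteed, and Jin and Lu \cite{JL} found the exact fraction $1-e^{-2}$. Hartline, Shah and vonAllmen \cite{HSV} treat identical units in the limit of large supply, under a density assumption. On the other hand, $e/(e-1)$ is tight for one item with correlated values \cite{Syr14} and for simultaneous first-price auctions \cite{CKST}.

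We use several existing ideas. Lemmas~\ref{lem:greedy}--\ref{lem:cover} and \ref{lem:consistent}--\ref{lem:eq} are versions of arguments in \cite{LB}, reproved in the form we need. Our lower bounds make a bidder indifferent among his bids by means of competitors who earn nothing, as do those in \cite{LB,Syr14}. Lemma~\ref{lem:fallback} refines the analysis of greedy coverage \cite{NWF}. The example with correlated types hides a common pool of objects among private ones, following \cite{BR,FFGL}.

\section{Preliminaries}

\subsection{Allocation Problems and Mechanisms}

There are $n$ agents and a finite set of objects. A \emph{valuation} is a function on sets of objects that is monotone and vanishes on $\emptyset$. For $S\ne\emptyset$, the \emph{single-minded} valuation $(S,z)$ equals $z$ on supersets of $S$ and $0$ elsewhere. An allocation problem specifies which allocations $\by=(y_1,\dots,y_n)$ are feasible. As in \cite{LB}, replacing any $y_i$ by $\emptyset$ preserves feasibility. The problem is \emph{single-parameter} if each agent $i$ has only one nonempty set $S_i$ that he can receive.

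An allocation rule $\alg$ maps a profile $\bd$ of declared valuations to a feasible allocation. Write $\rev(\bd)=\sum_i d_i(\alg_i(\bd))$. The rule is a \emph{$c$-approximation} if $\sum_i d_i(y_i)\le c\,\rev(\bd)$ for all $\bd$ and all feasible $\by$. The first-price mechanism $\mech(\alg)$ allocates $\alg(\bd)$ and charges agent $i$ the amount $d_i(\alg_i(\bd))$.

The true valuations $v_i$, or \emph{types}, are drawn from a known distribution with finite expected optimal welfare. They are independent except in Section~\ref{sec:corr}. Utility is value minus payment. In a \emph{Bayes-Nash equilibrium}, each agent's randomized declaration maximizes his expected utility given his type. With deterministic types this is a mixed Nash equilibrium. The \emph{Bayesian price of anarchy} is the supremum, over type distributions and equilibria, of expected optimal welfare divided by expected equilibrium welfare.

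\subsection{Greedy Allocation Rules}

A \emph{greedy rule} is a priority algorithm \cite{BNR} that accepts bids $(i,S,d_i(S))$ with $S\neq\emptyset$, one at a time and at most one per agent. Before each step it fixes a total order on all triples $(i,S,z)$ and a symbol \textsc{stop}, in which increasing $z$ moves a triple up. The order may depend on the triples accepted so far, including their amounts, and on nothing else. The rule accepts the highest submitted bid that is still feasible, or halts if \textsc{stop} ranks above all such bids.

The rule is \emph{non-adaptive} if the same order is used at every step, $(i,S,z)$ ranks above $(i,T,z)$ for $S\subsetneq T$, and positive bids rank above zero bids and \textsc{stop}. Ranking by $z$ or by $z/\sqrt{|S|}$ are standard examples.

\section{Strong Loser-Independence}

\begin{defn}[\cite{LB}]
A rule is \emph{monotone} if an agent who wins $S$ still wins $S$ after raising only his bid on $S$. It is \emph{strongly loser-independent} if $\alg(\bd)=\alg(\bd')$ whenever, for every $i$, the declarations $d_i$ and $d_i'$ agree on both $\alg_i(\bd)$ and $\alg_i(d_i',\bd_{-i})$. We call a rule with both properties \emph{admissible}.
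\end{defn}

\begin{thm}[\cite{LB,ST}]\label{thm:known}
If $\alg$ is an admissible $c$-approximation, then with independent types $\mech(\alg)$ has Bayesian price of anarchy at most $c/(1-e^{-c})$.
\end{thm}

\begin{lem}\label{lem:greedy}
Every greedy rule is admissible.
\end{lem}
\begin{proof}
If a winning bid is raised, the run is unchanged until that bid is accepted, which happens no later than before. This gives monotonicity. Now let $\bd,\bd'$ be as in the definition. If the runs on $\bd$ and $(d_i',\bd_{-i})$ first differed at some step, both choices made there would be available in both runs, under the same order. So these runs coincide. Hence each choice made on $\bd$ is available under $\bd'$ and outranks all other feasible bids of every $d_i'$. The run on $\bd'$ is therefore the same.
\end{proof}

For the rest of this section, $\alg$ is an admissible $c$-approximation. Call a declaration $e_i\ge d_i$ \emph{idle at $\bd$} if it agrees with $d_i$ on $\alg_i(e_i,\bd_{-i})$.

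\begin{lem}\label{lem:lower}
If $e_i$ is idle at $\bd$, then $\alg(e_i,\bd_{-i})=\alg(\bd)$.
\end{lem}
\begin{proof}
Lower $e_i$ to $d_i$ one set at a time, smaller sets first, so that every intermediate function is a valuation. Suppose the outcome first changes when the bid on $S$ is lowered. Then $S$ was not won before this step, so by strong loser-independence it is won afterwards. This contradicts monotonicity.
\end{proof}

Say that $(S,z)$ \emph{succeeds} against $\bd_{-i}$ if this declaration wins a superset of $S$. The \emph{critical value} $\theta_i(S,\bd_{-i})$ is the infimum of the $z>0$ that succeed, and $\theta_i(\emptyset,\bd_{-i})=0$. By Lemma~\ref{lem:lower}, every $z$ above the critical value succeeds.

\begin{lem}\label{lem:cover}
Let $\by$ be feasible. If every $e_i$ is idle at $\bd$, then $\sum_i e_i(y_i)\le c\,\rev(\bd)$. In particular,
\begin{equation}\label{eq:cover}
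\sum_i\max\{d_i(y_i),\,\theta_i(y_i,\bd_{-i})\}\le c\,\rev(\bd).
\end{equation}
\end{lem}
\begin{proof}
Lemma~\ref{lem:lower} and strong loser-independence give $\alg(\mathbf e)=\alg(\bd)$, so $\rev(\mathbf e)=\rev(\bd)$. The first claim is then the approximation guarantee at $\mathbf e$. For the second, let $0<z<\theta_i(y_i,\bd_{-i})$ and $e_i=\max\{d_i,(y_i,z)\}$. If $e_i$ were not idle, it would win a superset of $y_i$ with bid $z$. Then $(y_i,z)$ would succeed, by Lemma~\ref{lem:lower}. So $e_i$ is idle, and we let $z$ increase to the critical value.
\end{proof}

Our upper bounds need one more property. It limits how far an agent's small bids can displace his own large ones.

\begin{defn}
A rule is \emph{$K$-consistent} if, whenever $(T,z)$ succeeds against $\bd_{-i}$ and $d_i(T)\ge z$, we have $d_i(\alg_i(\bd))\ge z/K$.
\end{defn}

\begin{lem}\label{lem:consistent}
Admissible single-parameter rules are $1$-consistent. Non-adaptive greedy $c$-approximations are $c$-consistent.
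\end{lem}
\begin{proof}
Let $(T,z)$ win $T'\supseteq T$, where $z>0$, and let $d_i(T)\ge z$. In the single-parameter case, $d_i$ cannot win $\emptyset$ by Lemma~\ref{lem:lower}, so it wins $T'$.

In the non-adaptive case, the runs on $d_i$ and on $(T,z)$ agree until one of them serves $i$, and $(i,T',z)$ is feasible throughout that time. So under $d_i$ the agent wins with a bid $(i,S,b)$ ranked at least as high as $(i,T',z)$. In particular $b>0$. Suppose $b<z$, so that $S\not\supseteq T'$. Let $i$ declare $\max\{(S,b),(T',z)\}$ and let everyone else declare zero. The first accepted bid ranks at least as high as $(i,S,b)$. It therefore belongs to $i$ and is not on a superset of $T'$. The rule collects at most $b$ while the optimum is $z$, so $z\le cb$.
\end{proof}

\subsection{Applying Strong Loser-Independence}\label{sec:apply}

Fix an equilibrium with independent types. For agent $i$, let $x$ be the set he wins, $P$ his payment, $U$ his realized utility, and $u$ his expected utility given his type. Let $V=v_i(y_i)$, where $\by$ is an optimal allocation for the realized types. For any such quantity $Z$, write $\tot Z=\sum_i\E[Z_i]$. The expected revenue is $R=\tot P$, the expected welfare is $W=\tot u+R$, and the expected optimum is $\tot V$. Outside the brackets $\tot\cdot$, expectations and probabilities are conditional on the agent's own type and declaration. Almost every such declaration is a best response, so $\E[U]=u$.

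By independence, $T_i(S)=\E[\theta_i(S,\bd_{-i})]$ does not depend on $i$'s type or declaration. For $v,u\ge0$ define
\begin{equation}\label{eq:psi}
\psi(v,u)=\int_0^v\Big(1-\frac u{v-z}\Big)^+dz=\sup_{k\ge0}\big\{(1-e^{-k})v-ku\big\}.
\end{equation}
This equals $v-u-u\ln(v/u)$ for $v\ge u$, and $0$ otherwise. It is continuous, convex and homogeneous of degree one. It is nondecreasing and $1$-Lipschitz in $v$, nonincreasing in $u$, and $\psi(v,0)=v$.

\begin{lem}\label{lem:eq}
Almost surely $U\ge0$. For every $S$ and $0<z<v_i(S)$,
\[
(v_i(S)-z)\Pr[\theta_i(S,\bd_{-i})<z]\le u,\qquad\text{and hence}\qquad T_i(S)\ge\psi(v_i(S),u).
\]
Moreover, $\tot{\psi(V,u)}\le cR$ and $\tot{T(x)}\le cR$.
\end{lem}
\begin{proof}
The deviation $\min\{d_i,v_i\}$ never has negative utility. By Lemma~\ref{lem:lower} it leaves the outcome unchanged when $U\ge0$. So $U\ge0$ almost surely. The displayed inequalities follow from the deviation $(S,z)$ and integration over $z$. Taking expectations in \eqref{eq:cover} gives $\sum_iT_i(y_i)\le cR$ for every fixed feasible $\by$. Average this over the distribution of the optimal allocation, and then over that of the equilibrium allocation.
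\end{proof}

Theorem~\ref{thm:known} follows from $\tot{\psi(V,u)}\le cR$ by taking $k=c$ in \eqref{eq:psi}. Our improvements come from using $\tot{T(x)}\le cR$ as well.

\section{First-Price Mechanisms}

\subsection{Tightness Above the Threshold}

\begin{thm}\label{thm:tight}
For every $c\ge c^*$ and $\epsilon>0$ there are a single-parameter problem, a greedy $c$-approximation $\alg$, and a mixed Nash equilibrium of $\mech(\alg)$ in which the optimal welfare is at least $c/(1-e^{-c})-\epsilon$ times the expected welfare.
\end{thm}

The construction has two kinds of agents. The \emph{targets} form the optimal allocation. The \emph{setters} supply all the revenue and earn nothing. The identity of the first winning setter selects a random state, and the state determines the price each target faces. The main difficulty is to make the rule a $c$-approximation on all inputs.

\paragraph{Parameters.}
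Choose a rational $q<e^{-c}$ close to $e^{-c}$. Since $c\ge c^*>4/3$ and $c(1-q)>1$, we can choose $\kappa\in(4/3,c)$ close to $c$ with $\kappa(1-q)>1$. Then choose large integers $L$ and $N$ such that $m=qL$ is an integer and
\begin{equation}\label{eq:param}
1+\frac{\kappa m}{L-1}\le\kappa,\qquad \kappa\Big(1+\frac2N\Big)\le c.
\end{equation}
Put $t_\ell=(1-m/\ell)^+$ for $\ell\in[L]$, $\tau_L=\frac1L\sum_\ell t_\ell$, and $\nu=\kappa/(L!\,\tau_L)$.

There are $N+L+1$ setters. For each permutation $\pi$ of $[L]$ there is a \emph{class} of $N$ targets. Each agent can receive only his own private object, so a bid is a single number. In \emph{state} $\omega\in[L]$, class $\pi$ has \emph{price} $p^\omega_\pi=\nu t_{\pi(\omega)}$. Let $Z_\omega=\{\pi:\pi(\omega)\le m\}$ be the set of classes with price zero. A class with positive price in state $\omega$ satisfies $\pi(\omega)>m$, and for each such value of $\pi(\omega)$ a fraction $m/(L-1)$ of the permutations lie in $Z_{\omega'}$ when $\omega'\ne\omega$. Therefore
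\begin{equation}\label{eq:prices}
\sum_\pi p^\omega_\pi=\kappa,\qquad 1+\sum_{\pi\in Z_{\omega'}}p^\omega_\pi\le\kappa\quad\text{for all }\omega,\omega'.
\end{equation}

\paragraph{Feasibility.}
The \emph{groups} are the classes and the set of setters. A \emph{count vector} has one coordinate per group. The \emph{patterns} are the following count vectors: $Y$ has one target from every class and no setter, and $X_\omega$ has one setter and one target from each class in $Z_\omega$. A set of winners is feasible if its count vector is dominated by a nonnegative real combination of patterns of total weight $N+2$.

Given the bids, sort each group in decreasing order and pad it with zeros. Let $F(\mathbf k)$ be the sum of the top bids with counts $\mathbf k$, extended piecewise linearly in each group. Then $F$ is concave and nondecreasing, and $F(0)=0$. Let $\opt_r$ be the maximum of $F$ over nonnegative combinations of patterns of total weight $r$. By concavity, every feasible set has total bid at most $(1+2/N)\opt_N$.

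\begin{lem}\label{lem:fallback}
There is a procedure that, given an integer $r\ge1$, reads the bids of each group in decreasing order and selects $r$ patterns whose sum $\mathbf k$ satisfies $F(\mathbf k)\ge\frac34\opt_r$. It reads the top bid of every group. From a group with count $k$ in $\mathbf k$, it reads either $k$ or $k+1$ bids.
\end{lem}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Ties are broken by index. Let $\textsc{Fallback}(s)$ denote the procedure of Lemma~\ref{lem:fallback} with $r=N-s$, run without the top $s$ setters, in which every bid that is read is accepted. The rule $\alg$ is as follows.
\begin{enumerate}
\item Accept the highest setter. Let $\omega$ be the minimum of his index and $L$. If his bid is not $1$, finish with $\textsc{Fallback}(0)$.
\item If some target bids more than his price in state $\omega$, accept the highest bidder of the first class containing such a target, and finish with $\textsc{Fallback}(0)$.
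\item Continue accepting setters in decreasing order. If a bid below $1$ is accepted after $s<N$ bids equal to $1$, finish with $\textsc{Fallback}(s)$. If $N$ bids equal to $1$ have been accepted, accept all targets of the classes in $Z_\omega$ and stop.
\end{enumerate}
This is a greedy rule: in Step 2, rank the targets who exceed their prices above the setters, and the other targets below \textsc{stop}. The output is feasible. Indeed, the output of $\textsc{Fallback}(s)$ together with the earlier winners is dominated by $sX_1+\mathbf k+X_1+Y$, and the last case of Step 3 outputs $NX_\omega$.

\emph{Approximation.} By \eqref{eq:param} it suffices to show $\opt_N\le\kappa\,\rev(\bd)$. If Step 3 is not reached, this follows from Lemma~\ref{lem:fallback} and $\kappa>4/3$. Otherwise every setter bids at most $1$ and every target bids at most his price. By \eqref{eq:prices}, a unit of any pattern is then worth at most $\kappa$. Let $s\le N$ be the number of accepted setter bids equal to $1$. From a combination attaining $\opt_N$, remove weight $s$, taking it from the patterns $X_{\omega'}$ first and removing the top setters with them. This shows $\opt_N\le\kappa s+\opt'_{N-s}$, where the prime means that the top $s$ setters are deleted. Since $\rev(\bd)\ge s+\frac34\opt'_{N-s}$, the claim follows.

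\emph{Equilibrium.} Setters have value $1$ and targets have value $\nu$. Setter $j\le L$ bids $1$ with probability $1/(L-j+1)$ and bids $0$ otherwise. The other setters bid $1$, and the targets bid $0$. The state $\omega$ is then uniform on $[L]$.

A setter who bids below $1$ loses, because at least $N$ others bid $1$. So no setter can obtain positive utility, and the setters are best responding. A target's price is $\nu t_\ell$ with $\ell$ uniform on $[L]$. Bidding $0$ wins when $\ell\le m$ and earns $q\nu$. A bid $b>0$ wins exactly when it exceeds the price. If $\ell\ge m$ is the largest index with $\nu t_\ell<b$, it earns at most $\nu(1-t_\ell)\ell/L=q\nu$. So the targets are best responding too.

\emph{Welfare.} The equilibrium welfare is $N(1+qL!\,\nu)$. Serving all targets is feasible and yields $NL!\,\nu$. The ratio is $\kappa/(\tau_L+q\kappa)$. As $L\to\infty$ we have $\tau_L\to1-q-q\ln(1/q)$. Letting $q\to e^{-c}$ and $\kappa\to c$, the ratio tends to $c/(1-e^{-c})$.
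\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fallback}]
Let $g_j$ be the $j$th highest setter bid and $a_{\pi,j}$ the $j$th highest bid in class $\pi$. Put $\ell_j=\min_\omega\sum_{\pi\notin Z_\omega}a_{\pi,j}$, which is nonincreasing in $j$. The procedure has two stages.

\emph{Stage 1.} Start with $y=w=0$. While $y+w<r$, read $g_{w+1}$ and all $a_{\pi,y+1}$. Increase $w$ by one if $g_{w+1}\ge\ell_{y+1}$, and increase $y$ by one otherwise. Let $\lambda$ be the larger of the two numbers compared in the last round. At the end, $g_w\ge\lambda\ge g_{w+1}$ and $\ell_y\ge\lambda\ge\ell_{y+1}$, where $g_0=\ell_0=\infty$.

\emph{Stage 2.} Start with the count vector $\mathbf k^0$ that has $w$ setters and $y$ targets of each class. For $s=0,\dots,w-1$, read the highest bid $a^s_\pi$ of each class not yet counted in $\mathbf k^s$. Choose $\omega_s$ to maximize $\sum_{\pi\in Z_\omega}a^s_\pi$, and add one target from each class in $Z_{\omega_s}$ to obtain $\mathbf k^{s+1}$. The result $\mathbf k^w$ is the sum of $y$ copies of $Y$ and the patterns $X_{\omega_s}$.

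The claims about reading are immediate. For $0\le s\le w$, let $A_s=\sum_\pi a^s_\pi$ and $B_s=\max_\omega\sum_{\pi\in Z_\omega}a^s_\pi$. Note that $A_s-B_s\le\ell_{y+1}\le\lambda$. Write
\[
D=\opt_r-F(\mathbf k^w),\qquad G_s=F(\mathbf k^w)-F(\mathbf k^s)=\sum_{j=s}^{w-1}B_j .
\]
We must show that $F(\mathbf k^w)\ge3D$. If $\mathbf p$ is a supergradient of $F$ at $\mathbf k$, then
\begin{equation}\label{eq:dual}
\opt_r\le F(\mathbf k)-\mathbf p\cdot\mathbf k+r\max\{\mathbf p\cdot Y,\ \max_\omega\mathbf p\cdot X_\omega\}.
\end{equation}

First take $\mathbf k=\mathbf k^s$ and $\mathbf p=(\lambda,(a^s_\pi)_\pi)$. The maximum in \eqref{eq:dual} is $\lambda+B_s$. For $j<s$, the sum of $a^s_\pi$ over $Z_{\omega_j}$ is at least $A_s-(A_j-B_j)\ge B_s-\lambda$. Hence $\mathbf p\cdot\mathbf k^s\ge w\lambda+yB_s+s(B_s-\lambda)^+$, and
\begin{equation}\label{eq:A}
D+G_s\le y\lambda+wB_s-s(B_s-\lambda)^+\qquad(0\le s\le w).
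\end{equation}
Next, if $y\ge1$, take $\mathbf k=\mathbf k^0$ and $\mathbf p=(\lambda,(a_{\pi,y})_\pi)$. Since $\ell_y\ge\lambda$, the maximum is $A=\sum_\pi a_{\pi,y}$, so $D+G_0\le w(A-\lambda)$. This settles the case $w=0$. For $w\ge1$, combine it with $F(\mathbf k^0)\ge w\lambda+yA$ to obtain
\begin{equation}\label{eq:B}
F(\mathbf k^w)\ge r\lambda+\frac rwG_0+\frac ywD .
\end{equation}
This also holds when $y=0$.

If $\lambda=0$, then \eqref{eq:A} with $s=w$ gives $D\le0$. So rescale to $\lambda=1$, and assume $D>0$. If $D\le y$, then \eqref{eq:B} gives $F(\mathbf k^w)\ge(r/y+y/w)D\ge3D$. Otherwise write $D=y+w\delta$ with $\delta>0$. We claim that $G_0\ge w(\delta+\delta^2)$. Given this, \eqref{eq:B} with $t=y/r$ yields
\[
\frac{F(\mathbf k^w)-3D}{r}\ge\frac{(1-2t)^2}{1-t}-2(1-2t)\delta+\delta^2\ge(1-2t-\delta)^2\ge0 .
\]

To prove the claim, define $\rho$ on $[0,1]$ by linear interpolation of $\rho(s/w)=G_s/w$. With $\rho'$ the right derivative, \eqref{eq:A} gives
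\[
\delta+\rho\le-\rho'\qquad\text{and}\qquad\delta+\rho\le-(1-\sigma)\rho'+\sigma
\]
at each $\sigma=s/w<1$. Both inequalities persist up to the next breakpoint, since $\rho$ is nonincreasing and $\rho+(1-\sigma)\rho'$ is constant there. As $\rho(1)=0$, the first gives $\delta+\rho(\sigma)\ge\delta e^{1-\sigma}$. Thus $\rho(0)\ge(e-1)\delta$, which proves the claim for $\delta\le0.7$, and also $\rho(\sigma)\ge\delta(1-\sigma)$. The second inequality says that
\[
\Big(\frac{\rho}{1-\sigma}\Big)'\le-\frac{\delta-\sigma}{(1-\sigma)^2}.
\]
This forces $\delta<1$, since otherwise the integral over $[0,1)$ diverges. Integrating over $[0,\delta]$ gives $\rho(0)\ge-\ln(1-\delta)$. Finally, $-\ln(1-\delta)-\delta-\delta^2$ is positive at $0.7$ and increasing from there on.
\end{proof}

The upper bound of Theorem~\ref{thm:known} equals $c+c/(e^c-1)$. The simplest greedy rule already comes close to it.

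\begin{prop}\label{prop:value}
For every integer $c\ge2$ there are problems in which ranking bids by value is a $c$-approximation and the mixed price of anarchy is arbitrarily close to, or exceeds, $c+(c-1)/(e^c-2)$.
\end{prop}
\begin{proof}
The objects are $L$ blocks of $c-1$ objects each, and a hub $h_\ell$ for each level $\ell\in\{m+1,\dots,L\}$. Allocated sets must be disjoint. Each block object has a target, who can receive only that object and has value $1$. Level $\ell$ has $N$ setters, who can receive $h_\ell$ together with any one block, and two guards, who can receive $h_\ell$ alone. They all have value $t_\ell$ for these sets, where $0<t_{m+1}<\dots<t_L$. Ties favor setters, then guards, and feasible zero bids are accepted. Each allowed set has at most $c$ objects, and any two sets of the same agent intersect. So an accepted bid blocks at most $c$ optimal bids, none of them larger, and the rule is a $c$-approximation.

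Targets bid $0$, guards bid $t_\ell$, and each setter bids $t_\ell$ on one of his sets, chosen uniformly at random. No setter or guard can win with a lower bid, so they are best responding. Let $\pi_\ell$ be the probability that a given block is not taken at a level above $\ell$. It is the same for all blocks, does not depend on the $t_j$, is strictly increasing in $\ell$, and tends to $\ell/L$ as $N\to\infty$. Set $t_\ell=1-\pi_m/\pi_\ell$. As in Theorem~\ref{thm:tight}, no bid earns a target more than the utility $\pi_m$ of bidding $0$.

The welfare is $\sum_\ell t_\ell+(c-1)L\pi_m$, and the optimum is at least $\sum_\ell t_\ell+(c-1)L$. Let $N\to\infty$, and then $L\to\infty$ with $m/L\to q=e^{-c}$. Then $\frac1L\sum_\ell t_\ell\to1-(c+1)q$, and the ratio tends to $(c-(c+1)q)/(1-2q)=c+(c-1)/(e^c-2)$.
\end{proof}

\subsection{Improvement Below the Threshold}

\begin{thm}\label{thm:below}
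For every $1\le c<c^*$ and $K\ge1$ there is an $\epsilon>0$ with the following property. If $\alg$ is a $K$-consistent admissible $c$-approximation, then with independent types $\mech(\alg)$ has Bayesian price of anarchy at most $c/(1-e^{-c})-\epsilon$.
\end{thm}

By Lemma~\ref{lem:consistent}, this covers all admissible single-parameter rules and all non-adaptive greedy rules.

\begin{proof}
Put $q=e^{-c}$ and $\tau=\psi(1,q)>0$. Suppose the theorem fails. Then there is a sequence of rules and equilibria with $\tot V=1$ and $W\to(1-q)/c$. We write $o(1)$ for terms that vanish along this sequence, and we will deduce that $c\ge c^*$. For each agent let $\bar v=u/q$.

\emph{Step 1: optimal values are close to $\bar v$.} Let $\Delta(v,u)=\psi(v,u)+cu-(1-q)v$. It is nonnegative, continuous and homogeneous, and it vanishes only when $v=u/q$. We have
\[
cW-(1-q)=\big(cR-\tot{\psi(V,u)}\big)+\tot{\Delta(V,u)},
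\]
and both terms are nonnegative, so both are $o(1)$. By compactness of the segment $v+u=1$, for each $\eta>0$ there is a $C$ with $|v-u/q|\le\eta(v+u)+C\Delta(v,u)$ for all $v,u\ge0$. Hence
\begin{equation}\label{eq:step1}
\tot{|V-\bar v|}=o(1),\qquad\tot{\bar v}=1+o(1),\qquad cR=\tau+o(1).
\end{equation}

\emph{Step 2: almost all utility is earned at low prices.} Fix $0<\zeta<\tau/2$ and put $v'=(1-\zeta^2)\bar v$. For an agent with $u>0$, let $d_i^z$ be obtained from $d_i$ by raising to $z$ every bid below $z$ on a set of true value at least $v'$. Let $\Theta$ be the infimum of the $z>0$ for which $d_i^z$ is not idle. If $u=0$, set $\Theta=0$.

By Lemma~\ref{lem:lower}, for $z<\Theta$ the declaration $d_i^z$ gives utility $U$. For $z>\Theta$ it wins a raised set and gives utility at least $v'-z$. The equilibrium condition, applied to bids increasing to $z$, yields
\begin{equation}\label{eq:raise}
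(v'-z)\Pr[\Theta<z]\le\E[U\one_{\Theta<z}]\le u\qquad(0<z\le v').
\end{equation}
Apply Lemma~\ref{lem:cover} to the optimal allocation and the idle declarations $d_i^z$ with $z<\Theta$. With \eqref{eq:step1}, this gives
\[
\tot{\min\{\Theta,\bar v\}}\le cR+\tot{\bar v\one_{V<v'}}\le\tau+o(1).
\]
Let $\mathcal G$ be the event $\Theta<\zeta\bar v$, and let $p=\Pr[\mathcal G]$. The bound $\min\{1,u/(v'-z)\}$ on $\Pr[\Theta<z]$ given by \eqref{eq:raise} is at least $q$, while $\Pr[\Theta<z]\le p$ for $z\le\zeta\bar v$. Integrating over $z$,
\[
\E[\min\{\Theta,\bar v\}]\ge\psi(v',u)+\zeta\bar v(q-p)^+\ge(\tau-\zeta^2)\bar v+\zeta\bar v(q-p)^+ .
\]
Therefore $\tot{\bar v(q-p)^+}\le\zeta+o(1)$. By \eqref{eq:raise}, $\E[U\one_{\mathcal G}]\ge(1-2\zeta)\bar vp$. So the remaining utility $u_1=u-\E[U\one_{\mathcal G}]$ satisfies
\begin{equation}\label{eq:step2}
\tot{u_1}\le\tot{\bar v(q-p)^+}+2\zeta\tot{\bar v}\le3\zeta+o(1).
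\end{equation}
Moreover, $P\le\gamma:=K\zeta\bar v$ on $\mathcal G$. Indeed, if $P>0$ then $(x,P)$ succeeds by Lemma~\ref{lem:lower}. On $\mathcal G$, some $d_i^z\ge d_i$ wins with a bid $z<\zeta\bar v$, and consistency gives $z\ge P/K$.

\emph{Step 3: the sets won in equilibrium have large critical values.} By Lemma~\ref{lem:eq}, $T(x)\ge\psi(U,u)$. Jensen's inequality then gives $\E[T(x)\one_{\mathcal G}]\ge p\,\psi((1-2\zeta)\bar v,u)\ge(\tau-2\zeta)p\bar v$. Hence
\begin{equation}\label{eq:on}
\tot{T(x)\one_{\mathcal G}}\ge(\tau-2\zeta)(q-\zeta)-o(1).
\end{equation}
For the complement of $\mathcal G$, take any $S$ with $d_i(S)\le v_i(S)$, and let $K\gamma<z<d_i(S)$. Consider the deviation
\[
e_i=\max\{\min\{d_i,v_i,\gamma\},\,(S,z)\}.
\]
It is at most $v_i$, so its utility is nonnegative. It is at most $d_i$, and on $\mathcal G$ it agrees with $d_i$ on $x$, so there the outcome is unchanged. If $\theta_i(S,\bd_{-i})<z$, then by consistency $e_i$ wins with a bid above $\gamma$. It then wins a superset of $S$ at price $z$; in particular, $\mathcal G$ does not occur. The equilibrium condition gives
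\[
(d_i(S)-z)\Pr[\theta_i(S,\bd_{-i})<z]\le u_1,\qquad\text{so}\qquad T_i(S)\ge\psi(d_i(S),u_1)-K\gamma .
\]
As $U\ge0$, this applies to $S=x$ almost surely. Since $\psi$ is convex and homogeneous,
\begin{equation}\label{eq:off}
\tot{T(x)\one_{\mathcal G^c}}\ge\psi\big(\tot{P\one_{\mathcal G^c}},\tot{u_1}\big)-K\tot\gamma,
\qquad\text{where }\tot{P\one_{\mathcal G^c}}\ge R-\tot\gamma .
\end{equation}
Add \eqref{eq:on} and \eqref{eq:off}, and use $\tot{T(x)}\le cR$, \eqref{eq:step1} and \eqref{eq:step2}. Passing to the limit along the sequence and then letting $\zeta\to0$, we get $\tau\ge q\tau+\tau/c$. That is, $c(1-e^{-c})\ge1$, a contradiction.
\end{proof}

In the single-parameter case the same ideas give an explicit bound.

\begin{thm}\label{thm:matroid}
If $\alg$ is an admissible single-parameter $c$-approximation, then with independent types $\mech(\alg)$ has Bayesian price of anarchy at most $(1+1.74(c-1))/0.685$. For the greedy algorithm on a matroid, this is less than $1.46$.
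\end{thm}
\begin{proof}
Let $\alpha=0.685$, $\lambda=0.89$ and $\mu=0.85$. Consider an agent with value $v$, bid $b$ and critical value $\theta$ for $S_i$, and let $p$ be his probability of winning. We claim that
\begin{equation}\label{eq:agent}
\E\big[(\alpha v-\lambda\max\{\theta,b\})^+\big]\le pv-(\lambda+\mu)pb+\mu p\,\psi(v,u).
\end{equation}
Sum this over agents and take expectations. By \eqref{eq:cover} for the optimal allocation, the left side totals at least $\alpha\tot V-\lambda cR$. By Lemma~\ref{lem:eq}, the right side totals at most $W-(\lambda+\mu)R+\mu cR$. Hence $\alpha\tot V\le W+(\lambda+\mu)(c-1)R$, and the theorem follows from $R\le W$.

We now prove \eqref{eq:agent}. If $u=0$, then $\theta\ge v$ almost surely and $pb=pv$, so the left side is $0$ and the right side is $(1-\lambda)pv$. Otherwise scale to $v=1$, so that $1-b=u/p$ and $u\le p\le1$. Write $\psi(u)=\psi(1,u)$ and $\sigma=1-\alpha/\lambda$. Since $\Pr[\theta<z]\le u/(1-z)$, it suffices to show
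\[
\lambda\int_\sigma^{\max\{\sigma,\,u/p\}}\min\{1,u/r\}\,dr\le p-(\lambda+\mu)(p-u)+\mu p\,\psi(u).
\]
For fixed $u$ the right side is linear in $p$. The left side is convex in $p$, as its derivative is $-\lambda u/p$ until it becomes $0$. So we need only check $p=1$ and $p=u$.

At $p=1$ the left side is $\lambda(u-\sigma)^+$. By \eqref{eq:psi} with $k=(\lambda+\mu)/\mu$, the right side is at least $1-\lambda-\mu e^{-k}$, which is positive because $e^{-k}<0.1292$. It exceeds $\lambda(u-\sigma)$ by $1-\alpha-\mu u\ln(1/u)\ge1-\alpha-\mu/e>0$.

At $p=u\ge\sigma$, the inequality reads $f(u):=u+(\lambda+\mu u)\psi(u)\ge\alpha$. Here $f''(u)=\lambda/u+\mu(1+2\ln u)$ is minimized at $u=\lambda/(2\mu)$, where it exceeds $1$. Also $f(1/e)>0.6856$ and $|f'(1/e)|<0.022$. So $f\ge0.6856-0.022^2/2>\alpha$. At $p=u<\sigma$, divide by $u$. The left side becomes constant and the right side is decreasing in $u$, so this case follows from $u=\sigma$.
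\end{proof}

\section{Correlated Types}\label{sec:corr}

With correlated types an agent does not know his optimal set, so a deviation must bid on many sets at once. The danger is that he wins a much less valuable one. Consistency limits this effect.

\begin{thm}\label{thm:corr}
Let $\alg$ be a $c$-consistent admissible $c$-approximation, for instance a non-adaptive greedy one. For arbitrarily correlated types, $\mech(\alg)$ has Bayesian price of anarchy at most $c/\alpha$, where
\[
\alpha=\max\big\{1-1/e,\ 1-4c\ln(c+2)\,e^{1-c}\big\}.
\]
\end{thm}

\begin{lem}\label{lem:dev}
For each type $v_i$ there is a random declaration, depending only on $v_i$, whose expected utility against every $\bd_{-i}$ is at least $(\alpha v_i(S)-\theta_i(S,\bd_{-i}))/c$ for every set $S$.
\end{lem}

To deduce the theorem, apply the lemma with $S$ the agent's set in the optimal allocation. Summing over agents and using \eqref{eq:cover} gives $c\tot u\ge\alpha\tot V-cR$, that is, $cW\ge\alpha\tot V$.

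\begin{proof}[Proof of Lemma~\ref{lem:dev}]
None of the declarations below exceeds $v_i$, so all utilities are nonnegative. Fix $S$, and write $v=v_i(S)>0$ and $\theta=\theta_i(S,\bd_{-i})$.

For $\alpha=1-1/e$ we use the deviation of \cite{Syr12,ST}: declare $\beta v_i$, where $\beta$ has density $1/(1-\beta)$ on $[0,1-1/e]$. If $\beta v>\theta$, then by consistency the agent wins a set of value at least $v/c$ and earns at least $(1-\beta)v/c$. Integrating over $\beta$ proves the claim.

For the second value of $\alpha$, which we may assume is positive, put
\[
h=4\ln(c+2)\ge4,\qquad\Gamma=(h-1)c,\qquad\Lambda=e^{c-1}/\Gamma>1.
\]
A \emph{random grid of ratio $r$} is a set $\{r^{k+\xi}:k\in\mathbb Z\}$ with $\xi$ uniform on $[0,1)$. We mix two deviations.

With probability $1-1/c$, draw a grid of ratio $e^{c-1}$. Declare the pointwise maximum of the bids $(T,v_i(T)-t)$, over all sets $T$ and grid points $t$ with $t<v_i(T)\le\Lambda t$. Let $t$ be the largest grid point below $v$, which has density $1/((c-1)t)$ on $[ve^{1-c},v)$. Suppose that
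\[
v/\Lambda\le t<v-\max\{\theta,v/h\}.
\]
Then $(S,v-t)$ succeeds, so the winning bid is at least $(v-t)/c>t/\Gamma$. Bids that come from lower grid points are below $\Lambda te^{1-c}=t/\Gamma$. Hence the winning bid comes from a grid point at least $t$, and the utility is at least $t$. This deviation contributes at least $(v-\max\{\theta,v/h\}-v/\Lambda)/c$ to the expected utility.

With probability $1/c$, draw a grid of ratio $c+2$. Round each positive value down to the grid and bid half of the result. Let $a$ be the rounding of $v$. If $\theta\le v/h$ and $a>v/2$, then $(S,a/2)$ succeeds and the winning bid is at least $a/(2c)$. Since the grid ratio exceeds $c$, the set won has rounded value at least $a$, and the utility is at least $a/2$. So when $\theta\le v/h$, this deviation contributes at least
\[
\frac1c\int_{v/2}^v\frac a2\cdot\frac{da}{a\ln(c+2)}=\frac v{ch}.
\]
In all cases the total is at least $((1-1/\Lambda)v-\theta)/c$, and $1/\Lambda\le4c\ln(c+2)e^{1-c}$.
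\end{proof}

Together with Proposition~\ref{prop:value}, this shows that for non-adaptive rules the worst-case price of anarchy is $c+e^{-c+O(\log c)}$, with or without independence. For adaptive rules the situation is entirely different.

\begin{thm}\label{thm:unbounded}
For every $L\ge3$ there are a bipartite matching problem, a greedy $3$-approximation $\alg$, and a correlated type distribution for which $\mech(\alg)$ has Bayesian price of anarchy at least $(L+1)/4$.
\end{thm}
\begin{proof}
Let $H=2^L$ and $N=LH$. There are $N$ targets and $2L$ setters, so $n=N+2L$. For each \emph{scale} $k\in[L]$ there are $N+1$ objects. Feasible allocations are matchings. Put $\eta=H/n<1$.

\emph{The rule.} First accept feasible bids of at least $H$, in decreasing order. If fewer than three are accepted, continue with the remaining positive bids in decreasing order. Otherwise accept one feasible bid of at least $\eta$ on an object of the lowest possible scale, if there is one, and then continue in decreasing order with the bids of at least $\eta$.

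Charge each optimal pair to the first accepted pair that meets it. An accepted pair receives at most two charges, none larger than its own bid, except that the pair chosen by scale may receive two charges below $H$. Uncharged pairs total at most $n\eta=H$. These two exceptions arise only when $\rev(\bd)\ge3H$. So the rule is a $3$-approximation.

\emph{The types.} Independently for each scale $k$, assign its objects uniformly at random: one is the \emph{pool object}, and each target gets one \emph{private object}. Two setters have value $H$ for the pool object of scale $k$, and value nothing else. Each target independently draws $J\in\{0,\dots,L\}$ with $\Pr[J\ge k]=2^{-k}$. He is unit-demand and values one object $a_k$ of each scale $k$, at $2^k$. This is his private object if $k\le J$, and the pool object otherwise. The tuple $(a_1,\dots,a_L)$ is uniform given $J$, so his type reveals nothing about $J$.

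\emph{The equilibrium.} Setters bid their values, and each target bids $(\{a_L\},\eta)$. No setter can win his object for less than $H$. A target wins exactly when $J=L$, and earns $1-\eta/H$ in expectation.

Consider any deviation by a target. Winning with a bid of at least $H$ earns nothing, and otherwise the setters take all $L$ pool objects first. Let $k$ be the lowest scale at which he bids at least $\eta$ on $a_k$; if there is none, he earns nothing. If $J<k$, all valuable objects on which he bids at least $\eta$ are pool objects. If $J\ge k$, he can only receive an object of scale at most $k$, because the other targets bid only at scale $L$. So he earns at most $2^{-k}(2^k-\eta)\le1-\eta/H$.

The equilibrium welfare is $LH+N=2N$. Giving each target with $J\ge1$ his object $a_J$ yields $N\,\E[2^J\one_{J\ge1}]=N(L+1)/2$.
\end{proof}

\section{Conclusion and open problems}

The bound $c/(1-e^{-c})$ is the exact price of anarchy of greedy first-price auctions for all $c\ge c^*$, and for single-parameter rules it is exact for no smaller $c$. Several questions remain.

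We do not know the exact value below $c^*$. For matroids it lies between $1/(1-e^{-2})\approx1.157$, the single-item value of \cite{JL}, and $1.46$. We also do not know whether consistency is needed in Theorem~\ref{thm:below}. An adaptive multi-parameter rule can let an agent's tiny bid displace his own large one, and such rules might attain $c/(1-e^{-c})$ for some $c<c^*$. Finally, for non-adaptive rules and large integers $c$, the excess over $c$ is now known up to a factor $1+O(1/c)$ with independent types, and up to a factor $O(c\log c)$ with correlated types. It is open whether correlation makes these rules any worse.

\end{document}
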